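\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm\,d}}
\newcommand{\PM}{\mathcal{P}\!\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Global weak solutions of arbitrary size and nonuniqueness\\
for the parabolic-parabolic Keller--Segel system\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the parabolic-parabolic Keller--Segel system in $\R^d$, $d\ge3$, is globally solvable with no restriction on the size of the data or on the parameter $\tau>0$. Every nonzero nonnegative measure with finite mass and first moment is the initial density of infinitely many global nonnegative weak solutions. These solutions conserve mass, their diffusive and chemotactic fluxes are integrable functions, and they are classical outside a compact set of times of measure zero. They can be made to follow any prescribed mass-preserving evolution as closely as we wish. In dimension three, uniqueness fails for smooth data in $C_tL^p_x$ for all $p<3/2$, and even in the scale invariant classes $L^\infty_tL^{3/2,\infty}_x$ and $L^\infty_t\PM^1$. The exponent $3/2$ is sharp. The proof is a convex integration scheme built on small packets of cells that are propelled by their own signal.
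\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}
\left\{
\begin{aligned}
&u_t =\Delta u-\nabla\cdot(u\nabla \varphi),\\
&\tau \varphi_t=\Delta \varphi+u,\\
&u(0)=u_0,\ \ \varphi(0)=\varphi_0,
\end{aligned}
\right.
\qquad x\in\R^d,\ t>0,
\tag{PP}
\end{equation}
with $d\ge3$ and $\tau>0$. Here $u\ge0$ is the density of a population of cells, which diffuse and climb the gradient of a signal $\varphi$ that they produce. Setting $\tau=0$ gives the parabolic-elliptic system, denoted by (PE).

Global solutions of (PP) are known to exist when the data are small in a scale invariant norm; see \cite{Lem} for a result in Morrey spaces. Biler, Boritchev and Brandolese \cite{BBB} showed that the admissible size grows with $\tau$. For $\varphi_0=0$ and $\tau\gg1$, they obtain a global mild solution in
\[
\mathcal X=L^\infty(0,\infty;\PM^{d-2})
\]
as soon as the pseudomeasure norm $\|u_0\|_{\PM^{d-2}}$ is below a constant times $\tau/(\ln\tau)^3$. For two related model systems this condition is optimal up to the logarithm \cite{BBB2}. For (PP) itself, classical solutions with large data may blow up in finite time \cite{W1,W2}.

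Two basic questions remain. Does (PP) have a global \emph{weak} solution for large data? Is a nonnegative weak solution determined by its data, at least when they are smooth? The obstacle to the first one is that the free energy is unbounded from below, so that there is no a priori bound on the flux $u\nabla\varphi$; we refer to the survey \cite{LW}. As far as we know, the only global objects available for general data have been of a much weaker kind, such as the generalized supersolutions of Zhigun \cite{Z} in bounded domains, for which the first equation is replaced by inequalities. For (PE) in the plane there are measure-valued continuations with defect measures \cite{DoS,LSV}. As to the second question, nonuniqueness is known for particular singular data. For (PP) in the plane it comes from self-similar solutions starting from a Dirac mass \cite{BCD}. For (PE) in higher dimensions it was recently derived by Luongo and Pappalettera \cite{LP} from a spectral instability in similarity variables.

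\subsection*{Overview of the results}

We answer both questions for all $d\ge3$ and $\tau>0$, with the standard notion of weak solution: $u\ge0$, the fluxes $\nabla u$ and $u\nabla\varphi$ are integrable in space and time, and the equations hold in the sense of distributions.

Theorem~\ref{th:main} gives global weak solutions for data of any size, including Dirac masses. They are mild solutions, they are smooth for an open set of times of full measure, and they eventually decay like the heat kernel. On any compact interval of positive times they may be chosen arbitrarily close in $L^1$ to any given curve of densities with the right mass. In particular, there are infinitely many of them. The existence statement is false for (PE), see Remark~\ref{rem:PE}.

Theorem~\ref{th:crit} locates these solutions in finer spaces. When $d=3$, every compactly supported $0\le u_0\in\PM^1$ has a global mild solution in the class $\mathcal X$ of \cite{BBB}, however large its norm and however small $\tau$. Uniqueness fails in $\mathcal X$ and in $C_tL^p_x$ for $p<3/2$, even for small smooth data, whereas it holds for $p>3/2$ (Corollary~\ref{cor:sharp}).

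The proof uses convex integration, in the line of \cite{DS,BV,MS}, and borrows several ideas. Travelling concentrated densities were used for the continuity equation in \cite{MSa}. Positivity was preserved in \cite{BCDL} by adding a nonnegative concentrated density and subtracting a uniformly small one. Moving the concentrated objects one at a time, and cancelling the error only on average in time, come from \cite{BCK1,BCK2}; see also \cite{CCK}. Confining the error to a shrinking set of times is an idea of \cite{BCV,CL}. In the results on continuity equations, as in those on Fokker--Planck equations \cite{Lu}, the drift is constructed together with the density. In (PP) the drift is dictated by the density, and the density has a sign.

The new ingredient is a nonnegative packet of cells which is transported, up to a small error, by its own signal. The packet is made of thin parallel slabs separated by much thinner gaps. While the packet runs forward at high speed, the pattern of slabs creeps backward. The front side of each slab has therefore been occupied for longer than the rear side, and carries more signal. The result is a sawtooth signal whose slope on every slab equals the speed of the packet, and whose steep descents lie in the empty gaps. Essentially, only the crossing of the gaps is unaccounted for. This error is small in $L^1$, and it is handed over to a new generation of smaller packets. The mechanism relies on the memory of the signal, that is, on $\tau>0$.

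\subsection*{Further developments}

We do not claim that our solutions satisfy the free energy inequality, or that they are limits of a natural regularization. Our results show that a selection principle is needed, and finding one that is compatible with global existence remains open. For $d\ge4$ we do not decide uniqueness in $C_tL^p_x$ when $3/2\le p<d/2$. The construction does not apply to $d=2$, where the packets could not have small mass.

\subsection*{Notation}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$. \emph{The $L^1$ norm of a vector field is the sum of the $L^1$ norms of its components.} We put $\|f\|_{\PM^a}=\operatorname{ess\,sup}|\xi|^a|\widehat f(\xi)|$, $X^k=W^{k,1}(\R^d)$ and $Y^k=W^{k,\infty}(\R^d)$. For $k\ge d+1$, the space $X^k$ is an algebra contained in $L^\infty$, and $Y^k$ acts on it by multiplication. Constants $C_d$ depend only on $d$.

We fix a radial probability density $\omega\in C_c^\infty((-1,1)^d)$ and set $\omega_\rho=\rho^{-d}\omega(\cdot/\rho)$. For $f_1,f_2\in C_c^\infty(\R^d)$ with $f_2$ a probability density, Bogovski\u\i's vector field $\B(f_1,f_2)$ is defined by
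\[
\int\B(f_1,f_2)\cdot\psi\dd x=\int_0^1\!\!\iint (y-z)\cdot\psi\bigl(z+s(y-z)\bigr)f_1(y)f_2(z)\dd y\dd z\dd s .
\]
It is smooth and depends smoothly on parameters. If $f_1,f_2$ are supported in a cube of side $2\rho$, then so is $\B(f_1,f_2)$, and
\begin{equation}\label{eq:bog}
-\nabla\cdot\B(f_1,f_2)=f_1-\Bigl(\int f_1\Bigr)f_2,\qquad \|\B(f_1,f_2)\|_1\le 2d\rho\|f_1\|_1 .
\end{equation}

The second equation of (PP) is always solved by
\[
\varphi[u]=\ee^{t\Delta/\tau}\varphi_0+\Gamma u,\qquad
\Gamma u(t)=\frac1\tau\int_0^t\ee^{(t-s)\Delta/\tau}u(s)\dd s .
\]
For finite $T$, the operators $\Gamma$ and $\nabla\Gamma$ are bounded on $L^\infty(0,T;X^k)$ and on $L^\infty(0,T;Y^k)$, $k\ge0$.

Let $u_0$ be a nonnegative measure of finite mass $M$. A \emph{global weak solution} of (PP) is a nonnegative $u\in C((0,\infty);L^1)$ such that $\int u(t)=M$, $u(t)\to u_0$ narrowly as $t\searrow0$, and, with $\varphi=\varphi[u]$,
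\[
\nabla u,\ u\nabla\varphi\in L^1(\R^d\times(0,T))\ \text{ for all }T<\infty,\qquad
u_t=\Delta u-\nabla\cdot(u\nabla\varphi)\ \text{ in }\mathcal D'.
\]
For all $t>0$ and $\xi\in\R^d$, such a solution satisfies
\begin{equation}\label{eq:fourier}
\widehat u(\xi,t)=\ee^{-t|\xi|^2}\widehat u_0(\xi)-\int_0^t\ee^{-(t-s)|\xi|^2}\,i\xi\cdot\widehat{u\nabla\varphi}(\xi,s)\dd s .
\end{equation}
This is the mild formulation used in \cite{BBB}, with the integration in $s$ performed last.

\section{Study of (PP) in $L^1$}

\begin{theorem}\label{th:main}
Let $d\ge3$ and $\tau>0$. Let $u_0$ be a nonnegative measure of mass $M\in(0,\infty)$ with $\int|x|\dd u_0<\infty$, and let $\varphi_0\in W^{1,q}(\R^d)$ for some $1\le q<\infty$. Let $0<t_1<t_2$ and $\eps>0$, and let $\bar u\in C([t_1,t_2];L^1)$ be nonnegative with $\int\bar u(t)=M$. Then {\rm(PP)} has a global weak solution with the following properties.
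\begin{itemize}
\item[(i)] $\|u(t)-\bar u(t)\|_1\le\eps$ for $t_1\le t\le t_2$.
\item[(ii)] There is a compact set $\Sigma\subset[0,\infty)$ of measure zero such that $u\in C((0,\infty)\setminus\Sigma;X^k)$ for all $k$, and $(u,\varphi)$ is a $C^\infty$ solution of {\rm(PP)} for $t\notin\Sigma$. Moreover, $\|u(t)\|_\infty=O(t^{-d/2})$ as $t\to\infty$.
\item[(iii)] $\nabla u$ and $u\nabla\varphi$ belong to $L^r_{\rm loc}((0,\infty);L^1)$ for all $r<\infty$. For every $t>0$,
\[
u(t)=\ee^{t\Delta}u_0-\int_0^t\nabla\cdot\ee^{(t-s)\Delta}(u\nabla\varphi)(s)\dd s ,
\]
and the integral converges absolutely in $L^1$.
\end{itemize}
\end{theorem}

Taking $\eps=M/2$ and a sequence of targets $\bar u$ with disjoint supports, we obtain:

\begin{corollary}\label{cor:many}
For all data as in Theorem~\ref{th:main}, {\rm(PP)} has infinitely many global weak solutions satisfying {\rm(ii)} and {\rm(iii)}.
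\end{corollary}

\begin{remark}
The theorem also provides continuations past blowup. Suppose that a classical solution, with finite mass and first moment and with $\varphi_0\in W^{1,1}$, blows up at $T_*$, and that its fluxes are integrable on $\R^d\times(0,T_*)$. Then $u(t)$ converges narrowly, as $t\nearrow T_*$, to a measure with finite first moment, and $\varphi(T_*)\in W^{1,1}$. Restarting from these data gives a distributional solution on $(0,\infty)$.
\end{remark}

\begin{remark}\label{rem:PE}
For (PE), a global weak solution satisfying (ii) need not exist. Let $\psi(x)=(1+|x|^2)^{1/2}-1$. This function is convex, and uniformly convex in the unit ball. The usual symmetrization gives, for a.e. $t$ and some $\gamma_d>0$,
\[
\frac{\rm d}{{\rm d}t}\int\psi u\le dM-\gamma_d\Bigl(\int_{|x|<1}u\Bigr)^2 .
\]
As long as $\int\psi u\le M/5$, the last integral is at least $M/2$. Thus, if $\int\psi\dd u_0<M/5$ and $M>4d/\gamma_d$, then $\int\psi u$ would become negative in finite time.
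\end{remark}

The rest of this section is the proof of Theorem~\ref{th:main}. We build the packets, use them to reduce the error of an approximate solution, construct a first approximate solution, and iterate.

\paragraph{The packets.}
On very short time scales diffusion is negligible, and in one space variable (PP) reduces to $f_s+(fg_y)_y=0$, $g_s=f$. The key lemma provides an approximate solution of this system which is nonnegative and travels at unit speed.

\begin{lemma}\label{lem:profile}
For every $\eta>0$ there are $\mu>0$ and smooth functions $f\ge0$, $g$, $h$ of $(y,s)\in\R^2$, bounded together with all their derivatives, such that $f$ and $h$ vanish for $|y-s|\ge1$,
\[
g(y,s)=\int_{-\infty}^sf(y,s')\dd s'\le\eta,\qquad f_s+h_y=0,
\]
and, for every $s$,
\[
\int f\dd y=\mu,\qquad \int|h|\dd y\le(1+\eta)\mu,\qquad \int|h-fg_y|\dd y\le\eta\mu .
\]
\end{lemma}

\begin{proof}
Let $0<\delta<1/2$. Convolve with a mollifier supported in $(-\delta^2/4,\delta^2/4)$ the indicator functions of $[-\frac12,\frac12]$ and of $[0,1-\delta]+\mathbb Z$, and call the results $\Phi$ and $\chi$. The periodic function $\chi_0=\chi-(1-\delta)$ has mean zero. For $\lambda\ge1$ and an integer $N\ge\lambda$, put
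\[
f(y,s)=\alpha\,\Phi(y-s)\,\chi(Ny+\lambda s),\qquad \alpha=\frac{\lambda}{N\delta}.
\]
Since $\Phi$ is an average of indicator functions of unit intervals and $N$ is an integer, we have $\int f\dd y=\alpha(1-\delta)=:\mu$ for all $s$. Hence $h=-\int_{-\infty}^yf_s\dd y'$ vanishes for $|y-s|\ge1$. Also $0\le g\le\alpha$, and all derivatives of $f,g,h$ are bounded.

We omit the arguments of $\Phi$ and $\chi$, and allow the constants in $O(\cdot)$ to depend on $\delta$. Using $\chi'=\lambda^{-1}\partial_{s'}\chi_0$ and integrating by parts,
\[
g_y=\alpha\int_{-\infty}^s(\Phi'\chi+N\Phi\chi')\dd s'
=O(\alpha)+\frac1\delta\Bigl(\Phi\chi_0+\int_{-\infty}^s\Phi'\chi_0\dd s'\Bigr)
=\frac{\Phi\chi_0}{\delta}+O\Bigl(\frac1\lambda+\frac\lambda N\Bigr).
\]
In the last step we integrated by parts once more, $\chi_0$ having a bounded primitive. In the same way,
\[
\frac h\alpha=\int_{-\infty}^y(\Phi'\chi-\lambda\Phi\chi')\dd y'=(1-\delta)\Phi+O\Bigl(\frac\lambda N\Bigr).
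\]
Thus $(h-fg_y)/\alpha=A+O(1/\lambda+\lambda/N)$ on the interval $|y-s|\le1$, where
\[
A=(1-\delta)\Phi-\delta^{-1}\Phi^2\chi\chi_0 .
\]
We have $A=0$ where $\Phi=0$, and $A=-\delta$ where $\Phi=\chi=1$. The part of the interval where $\chi=0$ has measure at most $2\delta$, and there $|A|\le1$. What is left has measure at most $3\delta^2$, and there $|A|\le2/\delta$. Therefore $\int|A|\dd y\le9\delta$. It remains to take $\delta$ small, then $\lambda$ large, and then $N$ large.
\end{proof}

We now fix some objects depending only on $d$. Let $\zeta\in C_c^\infty((-\frac12,\frac12))$ be even, with $0\le\zeta\le1$ and $\int\zeta=0.9$. Let $\Psi\in C_c^\infty((-1,1)^{d-1})$ satisfy $0\le\Psi\le1$, $\int\Psi=1$ and $|\supp\Psi|\le1.04$. We apply Lemma~\ref{lem:profile} with $\eta$ so small that
\begin{equation}\label{eq:eta}
0.26\,(1+\eta)+\eta+\eta\|\nabla\Psi\|_1\le0.27 .
\end{equation}
With a constant $P_d\ge1$ to be chosen in the next lemma, set
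\[
P=P_d\max\{1,1/\tau\},\qquad Q=\tau\mu P^3 .
\]

A packet has two free parameters $0<a\le\rho\le1$. Its speed $c$, its mass $m$ and the length $\ell$ of its trip are defined by
\begin{equation}\label{eq:par}
c^3a^3\rho^{d-3}=P^3,\qquad m=Q/c,\qquad \ell=200\,d\,\|\zeta'\|_\infty\,\rho .
\end{equation}
Note that $ca\ge P$ and that $ca$ is independent of $a$. So $c\to\infty$ and $m\to0$ when $a\to0$ with $\rho$ fixed. In the following formulas, $\zeta$ and $\zeta'$ are evaluated at $ct/\ell$, the functions $f,g,h$ at $(x_1/a,ct/a)$, and $\Psi$ at $(x_2/a,x_3/a,x_4/\rho,\dots,x_d/\rho)$. Define
\[
\begin{aligned}
\theta&=\tau c^2\zeta f\,\Psi, & J&=\tau c^3\zeta h\,\Psi\, e_1,\\
\beta&=m\,\zeta\,\omega_\rho(x-cte_1),\qquad & G&=Q\,\zeta\,\omega_\rho(x-cte_1)\,e_1,
\end{aligned}
\]
and
\[
H=\frac c\ell\,\zeta'\,\B\bigl(\tau c^2f\Psi,\ \omega_\rho(\cdot-cte_1)\bigr).
\]
The packet is $\theta$, and $\beta$ is the mass that it borrows from its surroundings: $\int\theta\dd x=\int\beta\dd x=m\zeta$. All five functions are smooth and are supported in $|t|<\ell/(2c)$, $x\in cte_1+[-\rho,\rho]^d$. By Lemma~\ref{lem:profile} and \eqref{eq:bog},
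\begin{equation}\label{eq:cont}
(\theta-\beta)_t+\nabla\cdot(J+H-G)=0 .
\end{equation}
Directly from the definition, for every $t$,
\begin{equation}\label{eq:size}
\begin{gathered}
0\le\theta\le C_d\tau c^2,\qquad |\supp\theta(t)|\le 2^dP^3c^{-3},\qquad \|\theta(t)\|_1\le Q/c,\\
|\xi|\,|\widehat\theta(\xi,t)|\le C_d\tau P^2\frac{a|\xi|}{(1+a|\xi|)^2}\quad\text{if $d=3$, in which case $a=P/c$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:packet}
Let $w_\theta$ be the bounded solution of $\tau w_t=\Delta w+\theta$ which vanishes for $t\le-\ell/(2c)$. If $P_d$ is large enough, then for each $\rho\in(0,1]$, all sufficiently small $a$ and all $t$,
\[
\|J\|_1\le1.1\,Q,\qquad \|J-\theta\nabla w_\theta\|_1+\|\nabla\theta\|_1+\|H\|_1\le0.29\,Q .
\]
\end{lemma}

\begin{proof}
The Jacobian of the rescaling is $a^3\rho^{d-3}$, and $\tau c^3a^3\rho^{d-3}=Q/\mu$. Hence $\|J\|_1\le(1+\eta)Q$ and $\|\nabla\theta\|_1\le C_dQ/(ca)\le C_dQ/P$. By \eqref{eq:bog} and the choice of $\ell$, we have $\|H\|_1\le0.01\,Q$.

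We compare $w_\theta$ with $W=ca\,\zeta g\Psi$. The first component of $J-\theta\nabla W$ is
\[
\tau c^3\bigl[\zeta\Psi(1-\zeta\Psi)\,h+\zeta^2\Psi^2(h-fg_y)\bigr],
\]
and $0\le\zeta\Psi(1-\zeta\Psi)\le\frac14$. Since $a\le\rho$, each of the other components is bounded by $\tau c^3fg$ times the modulus of the corresponding derivative of $\Psi$. Lemma~\ref{lem:profile} and \eqref{eq:eta} therefore give
\[
\|J-\theta\nabla W\|_1\le0.27\,Q .
\]

The difference $v=w_\theta-W$ vanishes for $t\le-\ell/(2c)$ and solves
\[
\tau v_t-\Delta v=\Delta W-\tau c^2\frac a\ell\,\zeta' g\Psi .
\]
Let $z=ct+a-x_1$. The right-hand side vanishes for $z\le0$, and its gradient is bounded by $L=C_d(c/a^2+\tau c^2/\ell)$. The positive $C^{1,1}$ function
\[
V=\frac{z}{\tau c}+\frac1{(\tau c)^2}\quad(z\ge0),\qquad V=\frac{\ee^{\tau cz}}{(\tau c)^2}\quad(z\le0)
\]
satisfies $\tau V_t-\Delta V=\mathbf 1_{\{z>0\}}$. By comparison, $|\partial_iv|\le LV$ for each $i$. On the support of $\theta$ we have $z\le2a$, and so $V\le3a/(\tau c)$, because $\tau ca\ge1$. It follows that
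\[
\|\theta\nabla v\|_1\le C_d\,m\,L\,\frac{a}{\tau c}\le C_dQ\Bigl(\frac1{\tau P}+\frac a\ell\Bigr).
\]
If $P_d$ is large and $a$ is small, then $\|\theta\nabla v\|_1+\|\nabla\theta\|_1\le0.01\,Q$.
\end{proof}

From now on $P$ and $Q$ are fixed; they depend only on $d$ and $\tau$. By a translation and a signed permutation of the coordinates, we obtain packets centred at any point of space-time and moving in any direction $e\in\{\pm e_1,\dots,\pm e_d\}$. They obey the same estimates.

\paragraph{The iteration step.}
Let $T<\infty$. An \emph{approximate solution} is a pair $(u,R)$, smooth on $\R^d\times(0,T]$, such that
\begin{equation}\label{eq:approx}
u_t=\Delta u-\nabla\cdot(u\nabla\varphi[u])-\nabla\cdot R ,
\end{equation}
where $u>0$, $\int u(t)=M$, $u\in C((0,T];X^k)$ for all $k$, and $R$ has compact support in $\R^d\times[t',T]$ for every $t'>0$. Splitting the integral defining $\Gamma u(t)$ at $t/2$, we see that $\varphi[u]$ is bounded in every $Y^k$ on $[t',T]$.

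The next lemma allows us to add to $R$ any field whose time primitive is small.

\begin{lemma}\label{lem:stab}
Let $(u,R)$ be an approximate solution, $K\subset\R^d\times[t',T]$ a compact set with $t'>0$, and $k\ge d+1$. There are $\sigma_0,C>0$ with the following property. Let $E$ and $b$ be smooth vector fields on $\R^d\times[0,T]$ such that $\supp E\subset K$, $b=0$ for $t\le t'$, $b$ is bounded in every $Y^j$, and
\[
\sigma:=\sup_t\Bigl\|\int_0^tE(s)\dd s\Bigr\|_{X^{k+3}}+\sup_t\|b(t)\|_{Y^k}\le\sigma_0 .
\]
Then there is a smooth positive solution $\tilde u$, of mass $M$, of
\begin{equation}\label{eq:tilde}
\tilde u_t=\Delta\tilde u-\nabla\cdot\bigl(\tilde u(\nabla\varphi[\tilde u]+b)\bigr)-\nabla\cdot(R+E),
\end{equation}
such that $\tilde u=u$ for $t\le t'$, $\tilde u-u\in C([0,T];X^j)$ for all $j$, and $\sup_t\|\tilde u-u\|_{X^k}\le C\sigma$.
\end{lemma}

\begin{proof}
Let $Z(t)=\int_0^tE$. After an integration by parts in time, the equation for $r=\tilde u-u$ reads
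\[
r(t)=-\nabla\cdot Z(t)-\int_0^t\ee^{(t-s)\Delta}\Delta\nabla\cdot Z\dd s-\int_0^t\nabla\cdot\ee^{(t-s)\Delta}\mathcal N(r)\dd s ,
\]
where $\mathcal N(r)=r\nabla\varphi[u]+(u+r)(\nabla\Gamma r+b)$. The terms containing $Z$, as well as $\mathcal N(0)$, are $O(\sigma)$ in $X^k$. If $\sigma\le1$ and $r_1,r_2$ vanish for $t\le t'$ and lie in the unit ball of $C([0,T];X^k)$, then
\[
\|\mathcal N(r_1)(t)-\mathcal N(r_2)(t)\|_{X^k}\le C\sup_{s\le t}\|r_1(s)-r_2(s)\|_{X^k}.
\]
Since $\int_0^t(t-s)^{-1/2}\ee^{\lambda s}\dd s\le(\pi/\lambda)^{1/2}\ee^{\lambda t}$, the contraction principle applies in the norm $\sup_t\ee^{-\lambda t}\|r(t)\|_{X^k}$, for $\lambda$ large and then $\sigma_0$ small. It gives a solution of size $O(\sigma)$ and of zero mean. Higher regularity follows from the usual parabolic bootstrap.

The function $u$ has a positive minimum on the compact set $K\cup(\supp R\cap\{t\ge t'\})$. For small $\sigma_0$, so does $\tilde u$. Hence, for $t\ge t'$, the term $\nabla\cdot(R+E)$ is the product of $\tilde u$ and a bounded function. Then \eqref{eq:tilde} is a homogeneous linear parabolic equation with bounded coefficients, and $\tilde u>0$ by the maximum principle.
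\end{proof}

\begin{proposition}\label{pr:step}
Let $(u,R)$ be an approximate solution. Let $I$ be a finite union of open intervals with $\bar I\subset(0,T)$, and let $S\in C_c^\infty(\R^d\times I;\R^d)$ satisfy $\sup_t\|S(t)\|_1\le0.3\,Q$. Let $k\ge d+1$ and $\eps',c_0>0$.

Then there are a finite union of open intervals $I'\subset I$ with $|I'|\le|I|/2$, a field $S'\in C_c^\infty(\R^d\times I';\R^d)$ with $\sup_t\|S'(t)\|_1\le0.3\,Q$, and an approximate solution
\[
(u',\,R-S+S'),\qquad u'=u+\theta+r,
\]
such that:
\begin{itemize}
\item[(a)] $r$ vanishes near $t=0$ and $\sup_t\|r(t)\|_{X^k}\le\eps'$;
\item[(b)] $\theta\in C_c^\infty(\R^d\times I')$ satisfies \eqref{eq:size} for some $c\ge c_0$;
\item[(c)] for every $t\in(0,T]$,
\[
\|\nabla u'(t)-\nabla u(t)\|_1+\|(u'\nabla\varphi[u']-u\nabla\varphi[u])(t)\|_1\le\eps'+2Q\,\mathbf 1_{I'}(t).
\]
\end{itemize}
\end{proposition}

\begin{proof}
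All the changes made below vanish for $t\le t':=\inf I$. A change of this kind which is small in $C([0,T];X^k)$ modifies $\nabla u$ and $u\nabla\varphi[u]$ by a small amount in $L^\infty(0,T;L^1)$.

\emph{Step 1: concentration in time.} Let $\gamma$ be a smooth $1$-periodic function with mean $1$, with $0\le\gamma\le3$, and supported in $(0,\frac25)+\mathbb Z$. For large $n$, the set $I'=\{t\in I: nt\in(0,\frac25)+\mathbb Z\}$ has measure at most $|I|/2$. The time primitive of $E=(\gamma(nt)-1)S$ is $O(1/n)$ in $X^{k+3}$. By Lemma~\ref{lem:stab} with $b=0$, we can replace $S$ by $\gamma(nt)S$, and $R$ by $R+E$, at the price of an arbitrarily small change of $u$. This leaves $R-S$ unchanged. We may thus assume that
\[
S\in C_c^\infty(\R^d\times I';\R^d),\qquad \sup_t\|S(t)\|_1\le0.9\,Q .
\]
Fix $\kappa\in C_c^\infty(\R^d\times I')$ with $0\le\kappa\le1$ and $\kappa=1$ near $\supp S$, and let $K=\supp\kappa$. Fix also a small $\sigma>0$, below the threshold given by Lemma~\ref{lem:stab} for $K$.

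\emph{Step 2: scheduling the packets.} Divide the time axis into slots of length $\ell/c$ with centres $s_n=n\ell/c$. In the $n$-th slot we either do nothing, or launch one packet centred at a point $(y,s_n)\in\supp S$, in a direction $e$. Let $G_n$ be the corresponding field $G$, or zero. In the case of a launch,
\[
\int G_n(x,t)\dd t=\frac\ell c\,0.9\,Q\,\Omega_e(x-y)\,e,\qquad
\Omega_e(x)=\frac1{0.9}\int\zeta(s)\,\omega_\rho(x-\ell se)\dd s .
\]
Here $\Omega_e=\Omega_{-e}$ is a probability density supported within distance $C_d\rho$ of the origin. Put $S^\rho=\sum_i(S_i*\Omega_{e_i})e_i$. We fix $\rho$ so small that $T\sup_t\|S^\rho-S\|_{X^{k+3}}\le\sigma/2$, and that, for all small $a$, the supports associated with all possible launches lie in a fixed compact subset of the interior of $\{\kappa=1\}$. In the rest of the proof, $O(\cdot)$ and $o(1)$ refer to $a\to0$ with everything else fixed, and they are uniform in $t$.

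Give the launch $(y,e)$ the probability $(S(y,s_n)\cdot e)_+\dd y/(0.9\,Q)$. These probabilities add up to $\|S(s_n)\|_1/(0.9\,Q)\le1$; the remainder is assigned to doing nothing. Then
\[
A_n=\int G_n\dd t-\frac\ell c\,S^\rho(s_n)
\]
has mean zero, and its norm in the Hilbert space $W^{k+3,2}$ is $O(1/c)$. Once $A_1,\dots,A_{n-1}$ are chosen, the mean of $\|A_1+\dots+A_n\|^2$ is therefore at most $\|A_1+\dots+A_{n-1}\|^2+O(c^{-2})$. We select an outcome that does not exceed the mean. There are $O(c)$ slots, so all partial sums are $O(c^{-1/2})$. As they are supported in a fixed ball, the same bound holds in $X^{k+3}$.

Let now $\theta,\beta,J,G,H$ denote the sums over all the selected packets. At most one packet is present at any time, so \eqref{eq:cont} and \eqref{eq:size} remain true. Comparing $\int_0^tS^\rho$ with its Riemann sums, we get
\begin{equation}\label{eq:avg}
\sup_t\Bigl\|\int_0^t(G-S)\dd s\Bigr\|_{X^{k+3}}\le\frac\sigma2+o(1).
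\end{equation}

\emph{Step 3: the new approximate solution.} Let $w=\Gamma(\theta-\beta)$ and $b=(1-\kappa)\nabla w$. Since $\|(\theta-\beta)(t)\|_1\le2m=o(1)$, we have
\begin{equation}\label{eq:small}
\|\nabla w\|_1=o(1),\qquad \|b\|_{Y^k}=o(1),\qquad \|\beta\|_{X^k}=o(1).
\end{equation}
For the second relation we used that $\supp(\theta-\beta)$ stays at a fixed distance from $\supp(1-\kappa)$, and that the derivatives of the heat kernel are bounded away from the origin of space-time. By \eqref{eq:avg} and \eqref{eq:small}, for small $a$, Lemma~\ref{lem:stab} applies with $E=G-S$ and this $b$. It gives $\tilde u$ with $\sup_t\|\tilde u-u\|_{X^k}\le C\sigma$, where $C$ is independent of $\sigma,\rho,a$. Set
\[
u'=\tilde u+\theta-\beta,\qquad r=\tilde u-u-\beta,\qquad \varphi'=\varphi[u']=\varphi[\tilde u]+w .
\]
If $\sigma$ was chosen small enough, then $\tilde u\ge\frac12\min_Ku$ on $K$. As $\theta\ge0$, $\supp\beta\subset K$ and $\|\beta\|_\infty=o(1)$, we have $u'>0$ for small $a$. The mass of $u'$ is $M$. Adding \eqref{eq:cont} to \eqref{eq:tilde}, we find that $(u',R-S+S')$ solves \eqref{eq:approx} with
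\[
S'=(J-\theta\nabla\varphi')+\nabla\theta+H-\nabla\beta+\beta\nabla\varphi'-\kappa\,\tilde u\nabla w .
\]
This field is smooth and supported in $K$.

\emph{Step 4: the new error.} For $t\ge t'$, both $\tilde u$ and $\nabla\varphi[\tilde u]$ are $O(1)$ in $L^\infty$. By \eqref{eq:small}, the last three terms of $S'$ are $o(1)$ in $L^1$.

Suppose that a packet is present at time $t$. Then $\varphi'(t)$ is the sum of the signal $w_\theta$ of this packet, of $\varphi[\tilde u]-\Gamma\beta$, and of the signal left by the earlier packets. The gradient of the second part is $O(1)$. We claim that the same holds for the third part. Since $\zeta$ has compact support in $(-\frac12,\frac12)$, the earlier packets live at times $s\le t-\delta_0\ell/c$, with a fixed $\delta_0>0$. At each such time, $\theta(s)=O(c^2)$, and three of the coordinates are confined to intervals of length $2a$ on its support. Hence
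\[
\int_0^{t-\delta_0\ell/c}\|\nabla\ee^{(t-s)\Delta/\tau}\theta(s)\|_\infty\dd s
\le C\int_{\delta_0\ell/c}^\infty\frac{c^2a^3}{s^2}\dd s=\frac{C(ca)^3}{\delta_0\ell}=O(1),
\]
as claimed. Since $\|\theta\|_1\le m$, we conclude that $\|\theta\nabla\varphi'-\theta\nabla w_\theta\|_1=o(1)$. Lemma~\ref{lem:packet} now gives $\|S'(t)\|_1\le0.29\,Q+o(1)\le0.3\,Q$. It also gives $\|\theta\nabla\varphi'\|_1+\|\nabla\theta\|_1\le2Q\,\mathbf 1_{I'}(t)$. Finally,
\[
u'\nabla\varphi'=\tilde u\nabla\varphi[\tilde u]+\theta\nabla\varphi'+\tilde u\nabla w-\beta\nabla\varphi' ,
\]
and the last two terms are $o(1)$ in $L^1$. So (a), (b) and (c) hold if $\sigma$, and then $a$, are small enough.
\end{proof}

\paragraph{The first approximate solution.}
We shall steer the density along $\bar u$ and then spread it out, until the following standard small data result applies.

\begin{lemma}\label{lem:smalldata}
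There is $\eps_*=\eps_*(d,\tau)>0$ with the following property. Let $0\le u_*\in\bigcap_kX^k$ and $\varphi_*\in\bigcap_kY^k$ satisfy, for some $\Lambda>0$,
\begin{equation}\label{eq:final}
\Lambda^{2-d}\|u_*\|_1+\Lambda^2\|u_*\|_\infty+\|\varphi_*\|_\infty+\Lambda\|\nabla\varphi_*\|_\infty<\eps_* .
\end{equation}
Then the smooth solution of {\rm(PP)} with these data is global, $\nabla\varphi$ is bounded, and $\|u(t)\|_\infty\le C(1+t)^{-d/2}$.
\end{lemma}

\begin{proof}
By scaling we may take $\Lambda=1$. The local smooth solution is nonnegative, conserves mass, and can be continued as long as $u$ and $\nabla\varphi$ are bounded. Let $A=A(t)=\sup_{s\le t}(1+s)^{d/2}\|u(s)\|_\infty$. As $d\ge3$, the formula for $\varphi[u]$ gives
\[
\|\nabla\varphi(t)\|_\infty\le C(\eps_*+A)(1+t)^{-1/2}.
\]
Duhamel's formula for $u$, on $[0,t]$ if $t\le1$ and on $[t/2,t]$ if $t\ge1$, then yields $A\le C\eps_*+CA(\eps_*+A)$. For small $\eps_*$, continuity implies $A\le2C\eps_*$ at all times.
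\end{proof}

\begin{lemma}\label{lem:start}
Under the assumptions of Theorem~\ref{th:main}, there are $T>t_2$, $\Lambda>0$ and an approximate solution $(u,R)$ on $(0,T]$ such that:
\begin{itemize}
\item[(a)] $u(t)\to u_0$ narrowly as $t\searrow0$, and $\nabla u$, $u\nabla\varphi[u]$, $R$ belong to $L^1(\R^d\times(0,T))$;
\item[(b)] $\|u(t)-\bar u(t)\|_1\le\eps/2$ on $[t_1,t_2]$;
\item[(c)] $R=0$ near $t=T$, and $(u(T),\varphi[u](T))$ satisfies \eqref{eq:final};
\item[(d)] if $u_0$ has compact support, then $u(t)-\omega_{\delta(t)}*u_0\to0$ in $X^{d+1}$ as $t\searrow0$, where $\delta(t)=t^{1/(2d)}$.
\end{itemize}
\end{lemma}

\begin{proof}
We prescribe a compactly supported density, and then add a small positive background.

Let $\vartheta\in C_c^\infty(\R^d)$ be equal to $1$ on the unit ball, and let $\pi_\delta(y)=\vartheta(\delta y)\,y$. For small $t$ and $\delta=\delta(t)$, put
\[
\begin{aligned}
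D(x,t)&=\frac1M\int\omega_\delta(x-\pi_\delta(y))\dd u_0(y),\\
F(x,t)&=\frac{\delta'(t)}M\int\Bigl(\partial_\delta\pi_\delta(y)+\frac{x-\pi_\delta(y)}\delta\Bigr)\omega_\delta(x-\pi_\delta(y))\dd u_0(y).
\end{aligned}
\]
These functions are smooth and supported in $|x|\le C/\delta$. We have $D_t+\nabla\cdot F=0$, $MD(t)\to u_0$ narrowly, and $\|D(t)\|_\infty+\|\nabla D(t)\|_1\le Ct^{-1/2}$. Since $\int_0^\infty|\partial_\delta\pi_\delta(y)|\dd\delta\le C|y|$, the field $F$ is integrable up to $t=0$.

By a partition of unity in time, we extend $D$ to a smooth family of probability densities for $t>0$, with compact support locally uniformly in $t$, such that
\[
\|MD(t)-\bar u(t)\|_1\le\eps/4\ \text{ on }[t_1,t_2],\qquad D(t)=\omega_\Lambda\ \text{ for }t\ge t_2+1 .
\]
We extend $F$ by gluing it to $\B(D_t,\omega)$ with a cutoff in time. Then $D_t+\nabla\cdot F=0$ for all $t>0$.

The signal produced by $MD$ after time $t_2+1$ is bounded by
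\[
CM\int_0^\infty(\Lambda^2+s)^{-d/2}\dd s\le CM\Lambda^{2-d},
\]
and its gradient by $CM\Lambda^{1-d}$. The signal produced earlier tends to zero in $Y^1$ as $t\to\infty$, and so does $\ee^{t\Delta/\tau}\varphi_0$. We can therefore fix $\Lambda$, and then $T>t_2+1$, so that $(MD(T),\varphi[MD](T))$ satisfies \eqref{eq:final}.

We look for $u=U+v$, where $U=(M-n(t))D$, the function $n$ increases from $n(0)=0$ to a small value, and
\begin{equation}\label{eq:v}
v_t=\Delta v-\nabla\cdot\bigl(v(\nabla\varphi[U]+\nabla\Gamma v)\bigr)+n'(t)\,\omega,\qquad v(0)=0 .
\end{equation}
The norms of $D(t)$ grow at most like powers of $1/t$. Hence there are $C$ and $N\ge1$, independent of $n$ as long as $0\le n\le M$, such that $\|\nabla\varphi[U](t)\|_{Y^{d+1}}\le Ct^{-N}$ on $(0,T]$. Let $\varpi(t)=\exp(-\lambda t^{1-2N})$. For large $\lambda$, the function $s^{-N}\varpi(s)^{1/2}$ increases on $(0,T]$, and so
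\[
\int_0^t\frac{s^{-N}\varpi(s)}{(t-s)^{1/2}}\dd s
\le t^{-N}\varpi(t)\int_0^t\frac{\ee^{-\lambda t^{-2N}(t-s)/2}}{(t-s)^{1/2}}\dd s\le C\lambda^{-1/2}\varpi(t).
\]
Fix $\lambda$ large and take $n'=\sigma\varpi$. For small $\sigma>0$, the contraction principle in the norm $\sup_t\|v(t)\|_{X^{d+1}}/\varpi(t)$ gives a solution of \eqref{eq:v} with $\|v(t)\|_{X^{d+1}}\le C\sigma\varpi(t)$. Its integral is $n(t)$. By parabolic regularity it is smooth and lies in $C((0,T];X^k)$ for all $k$.

Now freeze the drift in \eqref{eq:v}, and switch the source on only at time $1/j$. The solutions of these linear problems are nonnegative, and they converge to $v$ as $j\to\infty$ by the same weighted estimate. Thus $v\ge0$, and $v>0$ by the strong maximum principle.

The pair $(u,R)$ is an approximate solution with
\[
R=(M-n)F-n'\,\B(D,\omega)+\nabla U-U\nabla\varphi[u].
\]
The quantities $\|v\nabla\varphi[u]\|_1$ and $n'\|\B(D,\omega)\|_1$ are bounded, and
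\[
\|U\nabla\varphi[u]\|_1\le C\|U\|_{q'}\|\nabla\varphi_0\|_q+\|U\|_\infty\|\nabla\Gamma u\|_1\le Ct^{-1/2}.
\]
This proves (a). Property (d) holds because $\pi_\delta$ is the identity on $\supp u_0$ for small $\delta$, while $n$ and $v$ vanish to infinite order at $t=0$. For small $\sigma$, both (b) and \eqref{eq:final} hold with strict inequality. Finally, we apply Lemma~\ref{lem:stab} with $b=0$ and $E=-\psi(t)R$, where $0\le\psi\le1$ equals $1$ near $T$ and is supported in a very short interval. This makes $R$ vanish near $T$ and preserves the other properties.
\end{proof}

\paragraph{End of the proof of Theorem~\ref{th:main}.}
Let $(u^{0},R^{0})$ be given by Lemma~\ref{lem:start}. Cover the time support of $R^0$ by open intervals with closures in $(0,T)$, in such a way that the cover is locally finite in $(0,T]$, no point lies in more than two intervals, and $\|R^0(t)\|_1$ oscillates by at most $1$ on each of them. Split $R^0$ by a subordinate partition of unity, and divide each piece into the least number of equal parts whose $L^1$ norm never exceeds $0.3\,Q$. We obtain
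\[
R^0=\sum_iS_{i,0},\qquad S_{i,0}\in C_c^\infty(\R^d\times I_{i,0};\R^d),\qquad \sup_t\|S_{i,0}(t)\|_1\le0.3\,Q ,
\]
where the family of intervals $I_{i,0}$ is locally finite in $(0,T]$ and
\[
\sum_i|I_{i,0}|\le C\int_0^T\bigl(1+\|R^0(t)\|_1\bigr)\dd t<\infty .
\]
All these intervals are contained in some $(0,T_1)$ with $T_1<T$.

Enumerate the pairs $(i,j)$, $j\ge1$, by an index $\nu=1,2,\dots$, so that $(i,j)$ comes before $(i,j+1)$. At the step $\nu$ corresponding to $(i,j)$, apply Proposition~\ref{pr:step} to $(u^{\nu-1},R^{\nu-1})$ with
\[
S=S_{i,j-1},\qquad I=I_{i,j-1},\qquad k=d+\nu,\qquad \eps'=2^{-\nu}\eps_0 ,
\]
where $\eps_0\le\eps/4$ will be specified below. Call the results $(u^\nu,R^\nu)$, $S_{i,j}$, $I_{i,j}$, $\theta_\nu$, $r_\nu$, $c_\nu$. We require $Q/c_\nu\le2^{-\nu}\eps_0$ and $c_{\nu+1}\ge2c_\nu$. Then $u^\nu$ converges in $L^1$, uniformly on $(0,T]$, to
\begin{equation}\label{eq:series}
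u=u^0+\sum_\nu\theta_\nu+\sum_\nu r_\nu,\qquad \sup_t\|u(t)-u^0(t)\|_1\le2\eps_0 .
\end{equation}
The difference $u-u^0$ belongs to $C([0,T];L^1)$ and vanishes at $t=0$. So $u$ is nonnegative, has mass $M$, takes the initial value $u_0$, and satisfies (i).

We have $|I_{i,j}|\le2^{-j}|I_{i,0}|$, whence $\sum_{i,j}|I_{i,j}|<\infty$. By Proposition~\ref{pr:step}(c), the sequences $\nabla u^\nu$ and $u^\nu\nabla\varphi[u^\nu]$ converge in $L^1(\R^d\times(0,T))$. Their limits are $\nabla u$ and $u\nabla\varphi[u]$, since $u^\nu\to u$ and $\nabla\Gamma u^\nu\to\nabla\Gamma u$ in $L^1$, hence a.e. along a subsequence. Next, $R^\nu=\sum_iS_{i,j(i,\nu)}$, where $j(i,\nu)\to\infty$ for each $i$. By dominated convergence,
\[
\int_0^T\|R^\nu(t)\|_1\dd t\le0.3\,Q\sum_i2^{-j(i,\nu)}|I_{i,0}|\longrightarrow0 .
\]
Passing to the limit in \eqref{eq:approx}, we find that $u$ is a weak solution of (PP) on $(0,T)$.

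The set
\[
\Sigma=\{0\}\cup\bigcup_i\bigcap_j\overline{I_{i,j}}\subset[0,T_1]
\]
is compact, by local finiteness. It has measure zero, because each $I_{i,j}$ is a finite union of intervals. Every $t\in(0,T]\setminus\Sigma$ has a neighbourhood which meets only finitely many of the sets $I_{i,j}$. There the first series in \eqref{eq:series} is a finite sum, while the second one converges uniformly in every $X^k$. So $u$ is continuous with values in every $X^k$ off $\Sigma$, and the equations show that $(u,\varphi)$ is smooth there.

All the $\theta_\nu$ vanish for $t\ge T_1$. Hence $(u(T),\varphi[u](T))$ differs from $(u^0(T),\varphi[u^0](T))$ by $O(\eps_0)$ in $(L^1\cap L^\infty)\times Y^1$, with a constant depending only on $d,\tau,T,T_1$. We choose $\eps_0$ so small that \eqref{eq:final} still holds, and continue the solution to $[T,\infty)$ by Lemma~\ref{lem:smalldata}. This gives a global weak solution and proves (ii).

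For $t'>0$, only finitely many $I_{i,0}$ meet $[t',T]$, and $\sum_j|I_{i,j}|^{1/r}<\infty$ for each $i$ and each finite $r$. Proposition~\ref{pr:step}(c) thus shows that $\nabla u$ and $u\nabla\varphi$ belong to $L^r(t',T;L^1)$. Taking $r>2$, we get $\int_0^t(t-s)^{-1/2}\|u\nabla\varphi(s)\|_1\dd s<\infty$ for every $t>0$. Together with \eqref{eq:fourier}, this proves (iii). \qed

\section{Study of (PP) in Lebesgue and pseudomeasure spaces}

Each step of the construction uses one packet at a time, and all packets have the same strength $Q$. This leads to bounds which are invariant under the scaling $u\mapsto\lambda^2u(\lambda x,\lambda^2t)$ when $d=3$.

\begin{theorem}\label{th:crit}
In Theorem~\ref{th:main} and Corollary~\ref{cor:many}, assume that $u_0$ has compact support. Then the solutions constructed above have the following additional properties.
\begin{itemize}
\item[(i)] For $1\le p<3/2$ we have $u\in C((0,\infty);L^p)$, and $u\in C([0,\infty);L^p)$ if $u_0\in L^p$.
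\item[(ii)] If $u_0\in L^{3/2,\infty}$, then $u\in L^\infty(0,\infty;L^{3/2,\infty})$.
\item[(iii)] If $d=3$ and $u_0\in\PM^1$, then $u\in\mathcal X=L^\infty(0,\infty;\PM^1)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:sharp}
Let $d=3$, $\tau>0$, $\varphi_0=0$ and $0\le u_0\in C_c^\infty(\R^3)$, $u_0\not\equiv0$. Then {\rm(PP)} has infinitely many global weak solutions in
\[
\mathcal X\cap L^\infty(0,\infty;L^{3/2,\infty})\cap\bigcap_{1\le p<3/2}C([0,\infty);L^p).
\]
For $p>3/2$ and any $T>0$, it has at most one weak solution in $L^\infty(0,T;L^p)$.
\end{corollary}

In particular, when $d=3$, the uniqueness statement of \cite[Theorem~2.1]{BBB}, which holds in a ball of an auxiliary space, cannot be extended to the whole of $\mathcal X$, even for nonnegative solutions.

\begin{proof}[Proof of Theorem~\ref{th:crit}]
For $t\ge T$ the solution is continuous and bounded in $L^1\cap L^\infty$. Moreover, \eqref{eq:fourier} restarted at $T$ gives
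\[
\|u(t)\|_{\PM^1}\le\|\nabla u(T)\|_1+\sup_{s\ge T}\|u\nabla\varphi(s)\|_1<\infty .
\]
So it is enough to examine the three terms of \eqref{eq:series} on $(0,T]$. The space $X^{d+1}$ embeds in $L^p$, $L^{3/2,\infty}$ and $\PM^1$, which takes care of $\sum r_\nu$. Mollification is uniformly bounded on these three spaces and converges strongly in $L^p$. Hence $u^0$ has the required properties by Lemma~\ref{lem:start}(d). We are left with $\Theta=\sum\theta_\nu$, for which we use \eqref{eq:size} and $c_{\nu+1}\ge2c_\nu$.

First, $\sup_t\|\theta_\nu(t)\|_p\le Cc_\nu^{2-3/p}$, and this is summable for $p<3/2$. Assertion (i) follows.

Next, write the first bound in \eqref{eq:size} as $\theta_\nu\le C_1c_\nu^2$. Given $\lambda>0$, let $\nu_0$ be the first index with $C_1c_{\nu_0}^2>\lambda/2$. Then $\sum_{\nu<\nu_0}\theta_\nu\le\frac43\cdot\frac\lambda2<\lambda$, and so
\[
|\{\Theta(t)>\lambda\}|\le\sum_{\nu\ge\nu_0}|\supp\theta_\nu(t)|\le Cc_{\nu_0}^{-3}\le C\lambda^{-3/2}.
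\]
This proves (ii).

Finally, let $d=3$. The widths $a_\nu=P/c_\nu$ decrease at least geometrically, so that
\[
|\xi|\,|\widehat\Theta(\xi,t)|\le C\sum_\nu\frac{a_\nu|\xi|}{(1+a_\nu|\xi|)^2}\le C
\]
uniformly in $\xi$ and $t$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The first assertion is contained in Theorem~\ref{th:crit}. The second one is the usual subcritical argument. Interpolating with $L^1$, we may assume that $3/2<p\le3$. Choose $q>3$ with $1/p-1/q<1/3$. By the $L^p$--$L^q$ estimates for the heat semigroup,
\[
\|\nabla\Gamma v(t)\|_q\le C_T\|v\|_{L^\infty(0,t;L^p)}.
\]
Since $1/p+1/q<1$, H\"older's inequality and Duhamel's formula show that the difference $z$ of two solutions satisfies
\[
\|z(t)\|_p\le C\int_0^t(t-s)^{-\frac12-\frac3{2q}}\,\|z\|_{L^\infty(0,s;L^p)}\dd s .
\]
The kernel is integrable because $q>3$, and therefore $z=0$.
\end{proof}

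\end{document}
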